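\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eqdef}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RSD}{\mathit{RSD}}
\newcommand{\PM}{\mathit{PM}}
\newcommand{\BSD}{\mathit{BSD}}
\DeclareMathOperator{\avg}{avg}

\title{The Exact Inefficiency of Ordinal\\and of Envy-Free Object Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonczarowski and Segev measure social inefficiency by the Frontier-normalized Loss in Average Welfare (FLAW), and place the best worst-case FLAW of an ordinal object allocation mechanism between $1/2$ and $\ln 2$. We find the optimal welfare guarantee at every level $v$ of first-best welfare, both for ordinal and for envy-free mechanisms. For the former it is $v^2/2$, attained by Random Serial Dictatorship. For the latter it is $v^2$ up to $v=1/2$ and $v-1/4$ thereafter, attained by a pseudo-market. The optimal worst-case FLAWs are thus $1/2$ and $1/4$. No truthful mechanism improves upon $1/4$, and we construct one that asymptotically attains $1/4$ when individuals share a ranking. Another truthful mechanism stays bounded below $1/2$ for arbitrary rankings, provided that normalized utilities are nonnegative.
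\end{abstract}

\section{Introduction}

A designer who allocates objects without money usually asks individuals only for rankings, and usually insists on truthfulness or on fairness. Each of these choices costs welfare. Comparing the costs requires a common scale, which \citet{GS} provide by axiomatizing the \emph{Frontier-normalized Loss in Average Welfare (FLAW)}. Each individual's utility is scaled to range from $0$ to $1$ over the Pareto frontier, and the FLAW of an outcome is the amount by which its average utility falls short of the first best. In this paper, we use this scale to determine what ordinality and envy-freeness cost, and to separate the cost of truthfulness from that of ordinality.

The \emph{robust FLAW} of a mechanism is the supremum of its FLAW over all object allocation problems. Gonczarowski and Segev show that it is at most $\ln 2$ for Random Serial Dictatorship (RSD) and at least $1/2$ for every ordinal mechanism. This yields their main result on object allocation (their Theorem~2): the robust FLAW of an ordinal mechanism is at least $\frac{1}{2\ln2}\approx0.72$ times that of RSD\@. They ask for tighter bounds.

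Two earlier papers bear on this question. Write $v$ for the first-best average welfare. For utilities in $[0,1]$, \citet{ASZ} show that RSD attains average welfare at least $v-1+e^{-v}\ge v^2/e$, and that no truthful mechanism guarantees more than $v^2$. A theorem of \citet{BCK} implies that RSD loses at most $1/2+o(1)$ per capita. The constant $1/2$ for RSD is therefore implicit in the literature. These results leave open the right guarantee for general $v$, and whether preference intensities can be used to go below $1/2$.

In \cref{sec:exact}, we show that RSD always attains average welfare at least $v^2/2$. For every $v$, this is the best possible guarantee for ordinal mechanisms, and also for lotteries over deterministic truthful mechanisms, ordinal or not. In particular, $\frac1{2\ln2}$ can be replaced by $1$. We then show that some equilibrium of the pseudo-market of \citet{HZ} always attains average welfare at least
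\begin{equation}\label{eq:g}
g(v)\eqdef\max_{0\le a\le1/2}\bigl(2av-a^2\bigr)=
\begin{cases}v^2&v\le1/2,\\ v-1/4&v\ge1/2,\end{cases}
\end{equation}
and that for no $v$ can an envy-free or a truthful mechanism guarantee more. Envy-freeness thus costs exactly $1/4$, half as much as ordinality.

Pseudo-markets are not truthful, so in \cref{sec:truthful} we ask how much of this gain survives exact dominant-strategy incentives. All of the lower bounds above use problems in which individuals share a ranking. On these problems, we attain $g(v)-O(n^{-1/4})$ truthfully, where $n$ is the number of individuals. For arbitrary rankings, we construct a truthful mechanism whose FLAW is at most $1/2-c$, for an absolute constant $c>0$, whenever normalized utilities are nonnegative. This condition holds, for example, if some object is ranked last by everyone.

We do not determine the optimal robust FLAW of truthful mechanisms over \emph{all} problems. Our results place it in $[1/4,1/2]$. We review earlier work in \cref{sec:related} and return to this remaining question in \cref{sec:discussion}.

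\section{Model}

There are $n\ge2$ individuals and a set $O$ of $n$ objects. Each individual has von Neumann--Morgenstern (vNM) preferences over lotteries over objects, and is never indifferent between two objects. By the Birkhoff--von Neumann theorem, we may describe a lottery over perfect matchings by a doubly stochastic matrix $x$, which we call an \emph{allocation}. Its row $x_i$ is the lottery of individual $i$. Utility functions are extended to lotteries linearly. The \emph{Pareto frontier} consists of the allocations that no allocation Pareto dominates; we also call these \emph{ex-ante efficient}.

Following \citet{GS}, an \emph{(object allocation) problem} $C$ is a preference profile in which nobody's utility is constant on the Pareto frontier, and $\M$ is the set of problems of all sizes. Let $\hat u_i$ be the representation of $i$'s preferences whose minimum and maximum on the frontier are $0$ and $1$. Writing $\avg_i$ for $\frac1n\sum_i$, define
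\[
V(C,x)\eqdef\avg_i\hat u_i(x_i),\quad v(C)\eqdef\max_xV(C,x),\quad \hat I(C,x)\eqdef v(C)-V(C,x).
\]
The last quantity is the FLAW of $x$. Note that $\hat u_i$ may be arbitrarily negative on objects that $i$ never receives on the frontier.

A \emph{mechanism} $\mu$ maps each preference profile, of any size, to an allocation. Its robust FLAW is $\Phi(\mu)\eqdef\sup_{C\in\M}\hat I(C,\mu(C))$. It is \emph{ordinal} if it depends only on the rankings of the objects, \emph{truthful} if no individual can ever raise her expected utility by misreporting, and \emph{envy-free} if no individual ever strictly prefers another's lottery to her own. RSD lets the individuals, in a uniformly random order, each take her favorite remaining object.

\begin{definition}[Intensity Blindness]
A mechanism is \emph{intensity-blind} if an individual who changes her report without changing her ranking never changes her own lottery.
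\end{definition}

Ordinal mechanisms are intensity-blind. So is every deterministic truthful mechanism: two types with the same ranking must each weakly prefer her own object to the other's, and hence receive the same object. So, therefore, is every lottery over such mechanisms.

\section{Exact Robust FLAW Guarantees}\label{sec:exact}

Our main result identifies two optimal mechanisms.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item $\Phi(\RSD)=\frac12$, and $\Phi(\mu)\ge\frac12$ for every intensity-blind mechanism $\mu$.
\item There is an envy-free and ex-ante efficient mechanism $\PM$ with $\Phi(\PM)=\frac14$, and $\Phi(\mu)\ge\frac14$ for every mechanism $\mu$ that is envy-free or truthful.
\end{enumerate}
\end{theorem}

In particular, no truthful mechanism, ordinal or not, has less than half the robust FLAW of RSD\@. We derive \cref{main} from \cref{lower,rsd,pm} below, which give matching bounds for every value of $v(C)$.

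\subsection{Preliminaries}

A matching is \emph{ex-post efficient} if no matching Pareto dominates it. This property depends only on the rankings, and every serial dictatorship outcome has it.

\begin{lemma}[{\citealp[Lemma~7]{GS}}]\label{frontier}
The matchings on the Pareto frontier are exactly the ex-post efficient ones.
\end{lemma}

By letting $i$ choose first, we see that her favorite object has $\hat u_i=1$. Moreover, an ex-post efficient matching, and in particular a matching that maximizes $V$, gives everyone a normalized utility in $[0,1]$.

Let $\M^+$ be the set of problems in which every $\hat u_i$ is nonnegative on all objects. If everyone ranks the same object last, then whoever chooses last receives it, so the problem is in $\M^+$. This applies in particular to the set $\mathcal C_n$ of problems of size $n$ with a \emph{common ranking}.

We use one elementary fact about serial choice and one about budget sets.

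\begin{lemma}\label{coupling}
Let a sequence of choosers with fixed rankings each take her favorite remaining object (if any remains), once starting from a set $S$ and once from a set $S'\supseteq S$. At every step, the set remaining in the first run is contained in that of the second. This also holds if extra choosers are inserted into the first run only.
\end{lemma}

\begin{proof}
Suppose that the inclusion holds before a step. If the object taken in the second run is available in the first, then it is taken there too. Otherwise, its removal does not affect the inclusion. An extra chooser only shrinks the first set.
\end{proof}

\begin{lemma}\label{budget}
Let $S$ be a finite set, let $p\in\mathbb R^S$ have minimum entry $0$, let $\eta\ge0$, and let $u:S\to[-\eta,1]$. Suppose that $y$ maximizes $u$ among the lotteries over $S$ with $p\cdot y\le1$. Then for every $o\in S$ with $u(o)\ge0$ and every $a\in[0,\frac12]$,
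\[
u(y)\ge2a\,u(o)-a^2p_o-\eta.
\]
\end{lemma}

\begin{proof}
If $p_o\le1$, then $u(y)\ge u(o)\ge2a\,u(o)$. Otherwise, one can afford $o$ with probability $1/p_o$ and a free element with the remaining probability, so $u(y)\ge u(o)/p_o-\eta$. Finally, $u(o)/p_o+a^2p_o\ge2a\sqrt{u(o)}\ge2a\,u(o)$.
\end{proof}

\subsection{Lower Bounds on FLAW}

\begin{theorem}\label{lower}
Let $v\in(0,1]$ and let $\mu$ be a mechanism.
\begin{enumerate}
\item If $\mu$ is intensity-blind, then there are $C_n\in\mathcal C_n$ with $v(C_n)\to v$ and $\limsup_nV(C_n,\mu(C_n))\le v^2/2$.
\item If $\mu$ is envy-free or truthful, then there are $C_n\in\mathcal C_n$ with $v(C_n)\to v$ and $\limsup_nV(C_n,\mu(C_n))\le g(v)$.
\end{enumerate}
\end{theorem}

The proof appears in \cref{app:lower}. The first part uses a randomized version of the threshold utilities of \citet{FFZ} and \citet{GS}. In the second, some individuals care a great deal about receiving a good object and the rest care only slightly, yet the latter cannot be denied their share of the good objects.

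\subsection{An Upper Bound on the FLAW of RSD}

The following proof is a weighted, continuous-time version of the insertion argument of \citet{BCK}.

\begin{theorem}\label{rsd}
$V(C,\RSD(C))\ge v(C)^2/2$ for every $C\in\M$.
\end{theorem}

\begin{proof}
Let $M$ be a matching that maximizes $V$, let $w_i\eqdef\hat u_i(M(i))\in[0,1]$, and let $v\eqdef v(C)=\avg_iw_i$. Generate the order by independent uniform arrival times $\tau_i\in[0,1]$. Let $A(t)$ be the set of objects left by the individuals who arrive before time $t$, and let $A_i(t)$ be this set when $i$ is deleted. Then $A(t)\subseteq A_i(t)$ by \cref{coupling}.

Individual $i$ chooses from $A_i(\tau_i)$, and the process $A_i(\cdot)$ is independent of $\tau_i$. Her normalized utility is always nonnegative by \cref{frontier}, and is at least $w_i$ if $M(i)$ is available. Its expectation is therefore at least
\[
w_i\int_0^1\Pr[M(i)\in A_i(t)]\,dt\ \ge\ w_i\int_0^v\Pr[M(i)\in A(t)]\,dt.
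\]
Each arrival lowers $\sum_iw_i\one[M(i)\in A(t)]$ by at most $1$, and the expected number of arrivals before $t$ is $nt$. Hence $V(C,\RSD(C))\ge\int_0^v(v-t)\,dt=v^2/2$.
\end{proof}

The same proof applies to arbitrary utility functions with values in $[0,1]$.

\subsection{An Upper Bound on the FLAW of a Pseudo-Market}

An \emph{equilibrium} for utility functions $(u_i)_i$ is an allocation $x$ together with prices $p\in\mathbb R_{\ge0}^O$ such that each $x_i$ maximizes $u_i$ among the lotteries $y$ with $p\cdot y\le1$. \citet{HZ} prove that every profile has an equilibrium \citep[for this formulation, see][Theorem~3]{VY}. We recall three standard properties.

First, $\sum_op_o=\sum_ip\cdot x_i\le n$. Second, we may and do assume that the lowest price $q$ is $0$. Indeed, if $q<1$, then replacing each $p_o$ by $\frac{p_o-q}{1-q}$ preserves the budget set. Otherwise all prices equal $1$, and may be replaced by $0$.

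Third, $x$ is envy-free and ex-ante efficient. It is envy-free because everyone faces the same budget set. For efficiency, note that a lottery that $i$ strictly prefers to $x_i$ costs more than $x_i$. A lottery that she likes equally costs at least as much. (If it were cheaper, it would be optimal with budget to spare, so it would give her favorite object with certainty, and so would $x_i$.) A Pareto improvement would thus raise the total cost, which is the same for all allocations.

\begin{theorem}\label{pm}
Every $C\in\M$ has an equilibrium $(x,p)$ with $V(C,x)\ge g(v(C))$.
\end{theorem}

\Cref{budget} does not apply directly, since the free objects might have very negative normalized utility. We therefore select an equilibrium by first compressing the negative utilities. \citet[Lemma~8]{GS} use a similar compression for ordinal mechanisms, whose output it cannot affect. Here, we must check that the resulting equilibrium is also one of the original problem.

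\begin{proof}
Fix $\eta>0$. Obtain $u_i$ from $\hat u_i$ by multiplying its negative values by a factor in $(0,1]$ small enough that $u_i\ge-\eta$. This preserves the rankings, and $u_i\ge\hat u_i$. Let $(x,p)$ be an equilibrium for $(u_i)_i$.

Since $x$ is ex-ante efficient for $(u_i)_i$, it is a lottery over ex-post efficient matchings. These are ex-post efficient in $C$ as well. By \cref{frontier}, $\hat u_i(o)\ge0$ whenever $x_{io}>0$, so $\hat u_i(x_i)=u_i(x_i)$. Every affordable $y$ then satisfies $\hat u_i(y)\le u_i(y)\le u_i(x_i)=\hat u_i(x_i)$. Thus $(x,p)$ is an equilibrium of $C$.

Let $M$ be a matching that maximizes $V$. Applying \cref{budget} to $u_i$ and $o=M(i)$ and averaging, we obtain for every $a\in[0,\frac12]$ that
\[
V(C,x)\ge2a\,v(C)-a^2\avg_ip_{M(i)}-\eta\ge2a\,v(C)-a^2-\eta.
\]
Hence $V(C,x)\ge g(v(C))-\eta$.

Prices lie in $[0,n]$, so along some sequence $\eta\to0$ these equilibria converge to a pair $(x^*,p^*)$ with $V(C,x^*)\ge g(v(C))$, with $p^*\cdot x^*_i\le1$ for all $i$, and with $p^*_z=0$ for some object $z$. Suppose that $p^*\cdot y\le1$. For $\lambda\in(0,1)$, the lottery $(1-\lambda)y+\lambda z$ costs less than $1$ at $p^*$, and so is eventually affordable along the sequence. Its utility to $i$ is therefore at most $\hat u_i(x^*_i)$. Letting $\lambda\to0$ shows that $(x^*,p^*)$ is an equilibrium.
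\end{proof}

\begin{proof}[Proof of \cref{main}]
Let $\PM$ select an equilibrium allocation as in \cref{pm} (and any equilibrium allocation outside $\M$). Since $v-v^2/2\le\frac12$ and $v-g(v)\le\frac14$ on $[0,1]$, \cref{rsd,pm} give $\Phi(\RSD)\le\frac12$ and $\Phi(\PM)\le\frac14$. The lower bounds follow from \cref{lower} with $v=1$.
\end{proof}

\section{Truthful Mechanisms that Use Intensities}\label{sec:truthful}

In this section, we construct two mechanisms that beat every intensity-blind mechanism on their respective classes of problems. Both are exactly truthful at all preference profiles.

\subsection{Common Rankings}

With a common ranking, the bound in the second part of \cref{lower} is asymptotically attainable by a truthful mechanism.

\begin{theorem}\label{posted}
There is a truthful mechanism $\mu$ such that $V(C,\mu(C))\ge g(v(C))-O(n^{-1/4})$ uniformly over $C\in\mathcal C_n$. In particular, its FLAW on $\mathcal C_n$ is at most $\frac14+O(n^{-1/4})$.
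\end{theorem}

The mechanism posts prices that track past excess demand, using the approachability rule of \citet{Blackwell}. Let
\[
K\eqdef\lfloor n^{1/4}\rfloor,\quad m\eqdef\Bigl\lfloor\frac{n-1}K\Bigr\rfloor,\quad N\eqdef Km,\quad r\eqdef n-N,\quad h\eqdef\lceil K\sqrt n\rceil,
\]
and let $T\eqdef\max\{N-h,0\}$. Note that $1\le r\le K$. The mechanism has three stages.
\begin{enumerate}
\item Individuals $1,\ldots,r$ take their favorite remaining objects in turn. The other $N$ objects are sorted by individual $1$'s ranking and cut into $K$ consecutive \emph{blocks} of size $m$, with block $1$ the best. A lottery $y$ over blocks stands for the lottery that gives each object of block $b$ probability $y_b/m$. Let $e$ be the uniform lottery over blocks.
\item The other individuals are placed in a uniformly random order $i_1,\ldots,i_N$. Set $d^1\eqdef0\in\mathbb R^K$. At step $t=1,\ldots,T$, the prices are $p^t\eqdef0$ if $d^t=0$, and $p^t_b\eqdef1+d^t_b/|\min_{b'}d^t_{b'}|$ otherwise. Individual $i_t$ receives a most preferred lottery $y^t$ over blocks subject to $p^t\cdot y^t\le1$, with ties broken by a fixed rule. Then $d^{t+1}\eqdef d^t+y^t-e$.
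\item The last $N-T$ individuals share equally what is left of each object.
\end{enumerate}

\begin{proof}[Proof of \cref{posted}]
\emph{Feasibility.} The entries of $d^t$ sum to $0$. Hence $p^t$ has minimum entry $0$ and sum at most $K$, and $d^t\cdot e=0$. The budget constraint gives $d^t\cdot y^t\le0$. In the Euclidean norm, therefore,
\[
\|d^{t+1}\|^2\le\|d^t\|^2+\|y^t-e\|^2\le\|d^t\|^2+1.
\]
If $T>0$, the second stage thus uses $T/K+d^{T+1}_b\le m-h/K+\sqrt n\le m$ units of block $b$. In total, $N-T$ units are left for the third stage, so the result is an allocation.

\emph{Truthfulness.} Given the order, each individual receives her best option from a set that does not depend on her report. (In the third stage, this set is a singleton.)

\emph{Welfare.} Let $C\in\mathcal C_n$ and $v\eqdef v(C)$, and write $\hat u_i(b)\in[0,1]$ for the average of $\hat u_i$ over block $b$. Start from an optimal matching, drop the first $r$ individuals, and rematch the at most $r$ others whose objects are taken in the first stage. This matches the $N$ remaining individuals to the $N$ remaining objects with total utility at least $nv-2r$. If $i$ is thereby matched into block $b$, let her \emph{target} $b(i)$ be $b-1$ if $b\ge2$, and $K$ if $b=1$. Each block is the target of exactly $m$ individuals. Since the ranking is common, $\sum_{i>r}\hat u_i(b(i))\ge nv-2r-m$.

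Given $i_1,\ldots,i_{t-1}$, the prices $p^t$ are determined, and $b(i_t)$ has the empirical distribution $z^t$ of the targets of the $R=N-t+1$ individuals not yet served. Each $Rz^t_b$ is hypergeometric with mean $R/K$ and variance at most $R/K$, so $\E\|z^t-e\|^2\le1/R$. Since $p^t\cdot e\le1$ and $\|p^t\|\le K$,
\[
\E\,p^t_{b(i_t)}=\E[p^t\cdot z^t]\le1+K/\sqrt R.
\]
These bounds sum to at most $n+2K\sqrt n$. Apply \cref{budget} with $\eta=0$ to each $i_t$ with $t\le T$ and her target. As everyone else has nonnegative utility, for every $a\in[0,\frac12]$,
\[
nV(C,\mu(C))\ge2a(nv-2r-m-h)-a^2(n+2K\sqrt n)\ge n(2av-a^2)-O(n^{3/4}).\qedhere
\]
\end{proof}

\subsection{Arbitrary Rankings}

Without a common ranking, objects cannot be pooled into a few blocks, and a single individual may exhaust the only object that another one values. It is still possible to go below $1/2$. For a profile $u$ of utility functions $u_i:O\to[0,1]$ without ties, let
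\[
J(u,\mu)\eqdef\max_x\avg_iu_i(x_i)-\avg_iu_i\bigl(\mu(u)_i\bigr).
\]

\begin{theorem}\label{bonus}
There are a truthful mechanism $\mu$ and a constant $c>0$ such that $J(u,\mu)\le\frac12-c$ for every such profile $u$, of any size. In particular, $\hat I(C,\mu(C))\le\frac12-c$ for every $C\in\M^+$.
\end{theorem}

Thus RSD is not optimal among truthful mechanisms on $\M^+$. Nor is it optimal over all problems if utilities are normalized over all objects, as in relative utilitarianism. The constant that the proof yields is very small, and we do not compute it.

The idea is as follows. When RSD loses nearly $1/2$, most individuals who choose late value nothing that remains, yet their choices harm those who follow. We offer some of them a small bonus for taking a random object instead. The bonus is paid in a second matching, which is implemented with small probability.

Fix $s\eqdef10^{-4}$, $\delta\eqdef s^2$, $\eta\eqdef s^4$, $t_0\eqdef1-s$, and $t_1\eqdef t_0+\delta$. \emph{Bonus Serial Dictatorship} ($\BSD$) coincides with RSD if $n\le1/s$. Otherwise, it draws the following independently for each individual $i$: a uniform arrival time $\tau_i\in[0,1]$, a uniformly random ranking $\rho_i$ of $O$, and a set $Z_i$ that contains each object independently with probability $\pi\eqdef1/(sn)$. Call $i$ \emph{early} if $\tau_i<t_0$, \emph{middle} if $t_0\le\tau_i<t_1$, and \emph{late} otherwise. If there are fewer late than middle individuals, $\BSD$ falls back on serial dictatorship in order of arrival. Otherwise, it proceeds as follows.
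\begin{enumerate}
\item \emph{Reservations.} In order of arrival, each middle individual $k$ reserves the unreserved object $\ell_k$ that is highest in $\rho_k$, and then her favorite object $h_k$ among those still unreserved. Her \emph{bonus} is $r_k\eqdef\eta\,(u_k(h_k)-u_k(\ell_k))$. Everyone else has $r_k\eqdef0$.
\item \emph{Main matching.} Reservations are ignored here. In order of arrival, each individual $k$ takes the remaining object $o$ that maximizes $u_k(o)+r_k\one[o\in Z_k]$, with ties broken by a fixed order on $O$.
\item \emph{Side matching.} A middle individual $k$ receives $h_k$ if her main object is in $Z_k$, and $\ell_k$ otherwise. The early individuals receive unreserved objects, and the late individuals receive all objects still unassigned, both according to fixed orders on individuals and objects. There are enough unreserved objects because there are at least as many late as middle individuals.
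\item The main matching is implemented with probability $\frac1{1+\eta}$, and the side matching otherwise.
\end{enumerate}
The outcome does not depend on the choice of vNM representations.

\begin{lemma}\label{bsd-truthful}
$\BSD$ is truthful.
\end{lemma}

\begin{proof}
Fix all the $\tau_i$, $\rho_i$, and $Z_i$. The fallback is truthful, so assume that it is not used. The side object of an early or late individual does not depend on her report, and her main object is her favorite in a set that does not depend on it either.

Whatever a middle individual $k$ reports, her main and side objects form either a pair $(o,\ell_k)$ with $o\notin Z_k$ remaining, or a pair $(o,h)$ with $o\in Z_k$ remaining and $h$ unreserved after $\ell_k$ is drawn. This set of pairs is determined by her predecessors. Her expected utility is proportional to $u_k(\text{main})+\eta\,u_k(\text{side})$, and truthful reporting selects a pair that maximizes it.
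\end{proof}

The next lemma, proved in \cref{app:bonus}, says that $\BSD$ does well wherever RSD is close to its worst case.

\begin{lemma}\label{bsd-gain}
Along every sequence of profiles $u$ with $J(u,\RSD)\to\frac12$, it holds that $\limsup J(u,\BSD)\le\frac12-s^4$.
\end{lemma}

\begin{proof}[Proof of \cref{bonus}]
By the proof of \cref{rsd}, $J(u,\RSD)\le\frac12$ always. By \cref{bsd-gain}, there is thus $\kappa\in(0,\frac14]$ such that $J(u,\RSD)\ge\frac12-\kappa$ implies $J(u,\BSD)\le\frac12-s^4/2$. Let $\mu$ run $\BSD$ with probability $\kappa$ and RSD otherwise. It is truthful by \cref{bsd-truthful}. If $J(u,\RSD)\ge\frac12-\kappa$, then $J(u,\mu)\le\frac12-\kappa s^4/2$. Otherwise, $J(u,\mu)\le(1-\kappa)(\frac12-\kappa)+\kappa\le\frac12-\kappa/4$.
\end{proof}

\section{Related Work}\label{sec:related}

FLAW, robust FLAW, and the question that we study are due to \citet{GS}. Their bounds adapt those of \citet{FFZ}, who show that the worst-case welfare \emph{ratio} of RSD is $\Theta(n^{-1/2})$ and that no truthful mechanism improves upon this order of magnitude. The latter paper also gives a truthful mechanism that beats all ordinal ones for three individuals. \Cref{posted,bonus} give additive gaps that persist as $n$ grows.

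The closest analyses of RSD are those of \citet{BCK} and \citet{ASZ}. The former show that, for any benchmark matching, an expected $n/2-O(1)$ individuals weakly prefer their RSD object to their benchmark object. Together with \cref{frontier}, this bounds the FLAW of RSD by $1/2+O(1/n)$, and placing many copies of a problem side by side removes the error term. We therefore attribute the constant $1/2$ to them. What \cref{rsd} adds is the optimal dependence on $v$, which raises the coefficient $1/e$ of \citet{ASZ} to $1/2$.

The $v^2$ impossibility result of \citet{ASZ} concerns truthful mechanisms and utilities that are only required to lie in $[0,1]$. The second part of \cref{lower} is its counterpart under frontier normalization, and is sharper for $v>1/2$. We are not aware of an earlier mechanism, envy-free or truthful, that was shown to meet this bound.

Pseudo-markets were introduced by \citet{HZ}. \citet{VY} study their computation, about which \cref{pm} makes no claim. \citet{Zhou} shows that truthfulness, symmetry, and ex-ante efficiency are incompatible. \citet{ACGH} design a truthful mechanism that uses probability shares in place of payments, as $\BSD$ does, and evaluate it against the Nash bargaining solution. Learning prices along a random order, as in \cref{posted}, is a familiar technique in online optimization \citep[e.g.,][]{AD}. Finally, \citet{CP} construct truthful ordinal mechanisms that dominate RSD when individuals outnumber objects. By \cref{main}, no ordinal refinement can lower the robust FLAW in our setting.

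\section{Discussion}\label{sec:discussion}

In the worst case, restricting attention to rankings costs $1/2$ per capita, while insisting on envy-freeness costs $1/4$. We know the cost of truthfulness less precisely. It is asymptotically $1/4$ under a common ranking, lies in $[1/4,1/2)$ on $\M^+$, and lies in $[1/4,1/2]$ on all of $\M$.

The guarantees of \cref{sec:truthful} do not extend to $\M$ because both mechanisms sometimes give an individual an object that she did not choose. Outside $\M^+$, such an object may have arbitrarily negative normalized utility. Whether it does depends on the rankings of the others, so allowing her to refuse it risks making their reports manipulable. We leave open whether some truthful mechanism has robust FLAW below $1/2$ on all of $\M$.

\appendix

\section{Proofs Omitted from Section~\ref{sec:exact}}\label{app:lower}

\begin{proof}[Proof of \cref{lower}]
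Let $n$ be large and let $O=\{1,\ldots,n\}$. For a nonincreasing $f:O\to[0,1]$ with $f(1)=1$ and $f(n)=0$, define
\[
\tilde f(j)\eqdef\Bigl(1-\frac1n\Bigr)f(j)+\frac1n\cdot\frac{n-j}{n-1}.
\]
This function decreases strictly from $1$ to $0$ and is within $1/n$ of $f$. A profile of such functions is a problem in $\mathcal C_n$, and they are its normalized utilities.

In each part, we construct a random such problem $C$ for which $v(C)\to v$ in probability and $\E\,V(C,\mu(C))$ is at most the claimed bound plus $o(1)$. This suffices. Indeed, for some $\varepsilon_n\to0$, the event $|v(C)-v|\le\varepsilon_n$ has probability $1-o(1)$. Since $V\ge0$, conditioning on it multiplies the expectation by at most $1+o(1)$, so it contains a suitable $C_n$. Below, $x\eqdef\mu(C)$.

\medskip\noindent\emph{Part 1.}
Let $m\eqdef\lfloor v(n-1)\rfloor$. Draw $\xi_1,\ldots,\xi_n$ independently and uniformly from $O$. Let $\theta_i\eqdef\xi_i$ if $\xi_i\le m$, and $\theta_i\eqdef1$ otherwise. Individual $i$ has utility $\tilde f_i$, where $f_i(j)\eqdef\one[j\le\theta_i]$. By intensity blindness, $x_i$ is independent of $\theta_i$. The $\theta_i$ are identically distributed and the columns of $x$ sum to $1$, so
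\[
n\,\E\,V(C,x)=\sum_{i,j}\E[x_{ij}]\,\E[\tilde f_i(j)]=\sum_j\E[\tilde f_1(j)]\le\E[\theta_1]+1\le\frac{m^2}{2n}+2.
\]
Thus $\E\,V(C,x)\le v^2/2+o(1)$.

Since every $f_i$ vanishes beyond $m$, we have $n\,v(C)\le m+1$. Conversely, let $b\eqdef\lceil n^{2/3}\rceil$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ the number of individuals with $\xi_i\le j$ is within $b$ of $j$ for all $j$. In this event, sort the individuals by increasing $\xi_i$. For $j\le m-2b$, the individual in position $j+b$ has $j\le\xi_i\le m$, and we give her object $j$. This shows that $n\,v(C)\ge m-2b-1$, so $v(C)\to v$ in probability.

\medskip\noindent\emph{Part 2.}
Let $q\eqdef\min\{v,\frac12\}$, $c\eqdef\frac{v-q}{1-q}\in[0,1]$, $\varepsilon\eqdef n^{-1/2}$, and $G\eqdef\{1,\ldots,\lfloor qn\rfloor\}$. Let $f_K\eqdef\one_G$, and let
\[
f_F(1)\eqdef1,\qquad f_F(n)\eqdef0,\qquad f_F(j)\eqdef(1-\varepsilon)c+\varepsilon\one_G(j)\ \text{ for }1<j<n.
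\]
Independently, each individual is \emph{keen}, with utility $\tilde f_K$, with probability $q$. Otherwise she is \emph{flexible}, with utility $\tilde f_F$. If $k$ individuals are keen, then
\[
\min\{k,|G|\}+(n-k-1)(1-\varepsilon)c-1\ \le\ n\,v(C)\ \le\ k+(n-k)(c+\varepsilon)+2.
\]
Hence $v(C)\to q+(1-q)c=v$ in probability.

Let $y^K\eqdef\avg_i\E[x_i\mid i\text{ is keen}]$, define $y^F$ analogously, and let $e$ be the uniform lottery over $O$. Feasibility gives
\begin{equation}\label{eq:feasible}
q\,y^K+(1-q)\,y^F=e.
\end{equation}
We claim that $\tilde f_F(y^F)\ge\tilde f_F(e)$. If $\mu$ is envy-free, this holds because each individual weakly prefers her row of $x$ to the average row, which is $e$. If $\mu$ is truthful, then independence of the types gives $\tilde f_F(y^F)\ge\tilde f_F(y^K)$, and the claim follows from \eqref{eq:feasible}.

By \eqref{eq:feasible}, all entries of $y^F$ are at most $2/n$, as are those of $e$. For any such lottery $y$, the utility $\tilde f_F(y)$ is within $5/n$ of $(1-\varepsilon)c+\varepsilon\,y(G)$. The claim therefore gives $y^F(G)\ge e(G)-10/\sqrt n$. By \eqref{eq:feasible} again, $q\,y^K(G)\le q^2+10/\sqrt n$. We conclude that
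\[
\E\,V(C,x)=q\tilde f_K(y^K)+(1-q)\tilde f_F(y^F)\le q^2+v-q+o(1)=g(v)+o(1).\qedhere
\]
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:truthful}}\label{app:bonus}

\begin{proof}[Proof of \cref{bsd-gain}]
All limits are taken along the given sequence. Let $M$ be an optimal matching, let $w_i\eqdef u_i(M(i))$, and let $A(t)$ and $A_i(t)$ be the RSD processes from the proof of \cref{rsd}. Call an object $o$ \emph{valuable} to $i$ if $u_i(o)\ge\eta/4$, and a \emph{substitute} for $i$ if $o\ne M(i)$ and $u_i(o)\ge\frac12$.

\medskip\noindent\emph{Step 1: The structure of near-worst profiles.}
With $v\eqdef\avg_iw_i$, we have $J(u,\RSD)\le v-v^2/2$, so $\avg_iw_i\to1$. Define
\begin{align*}
\alpha(t)&\eqdef\avg_i\Pr[M(i)\in A_i(t)],\\
\beta(t)&\eqdef\avg_i\E\Bigl[\one[M(i)\notin A_i(t)]\max_{o\in A_i(t)}u_i(o)\Bigr],\\
\psi(t)&\eqdef\avg_i\Pr[A_i(t)\text{ contains an object valuable to }i].
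\end{align*}
Since $A(t)\subseteq A_i(t)$, we have $\alpha(t)\ge1-t$. Also, $J(u,\RSD)\le\int_0^1(1-\alpha-\beta)$. Hence $\alpha\to1-t$ and $\beta\to0$ in $L^1[0,1]$. The functions $\alpha$ and $\psi$ are nonincreasing, and $\psi\le\alpha+4\beta/\eta$. It follows that for each $t\in(0,1)$,
\begin{equation}\label{eq:tight}
\alpha(t)\to1-t\qquad\text{and}\qquad\psi(t)\le1-t+o(1).
\end{equation}

We record three consequences. First, $n\to\infty$. Indeed, $M$ gives some individual $j$ her favorite object, as otherwise there would be an improving cycle. If $j$ is the only arrival before $t$, then $M(j)\in A_j(t)\setminus A(t)$. So $\alpha(t)-(1-t)\ge t(1-t)^{n-1}/n$, which rules out bounded $n$ along any subsequence.

Second, let $D$ be the set of individuals to whom at least $n/3$ objects are not valuable. Since $|A(\frac12)|\ge n/3$ with probability $1-o(1)$, the bound on $\psi(\frac12)$ gives $|D|\ge(\frac12-o(1))n$.

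Third, let $H_i\eqdef\one[M(i)\in A_i(t_0)]$. Then $\avg_iH_i\ge|A(t_0)|/n$. The right-hand side tends to $s$ in $L^1$, and the left-hand side has mean $\alpha(t_0)\to s$. Hence
\begin{equation}\label{eq:H}
\E\,|\avg_iH_i-s|\to0.
\end{equation}

\medskip\noindent\emph{Step 2: Accounting for the welfare of the main matching.}
The fallback has probability $o(1)$, so we analyze the main matching as if it were always constructed. (If the objects run out during the reservations, an individual left without $h_k$ has $r_k\eqdef0$.) Let $B(t)$ be the set of objects remaining in the main matching at time $t$. Let $B_i(t)$ be this set when $i$ is deleted from both the reservations and the main matching. Up to time $t_0$, these sets equal $A(t)$ and $A_i(t)$. The process $B_i(\cdot)$ is independent of $\tau_i$, and $i$ chooses from $B_i(\tau_i)$. Define
\begin{align*}
a(t)&\eqdef\avg_i\Pr[M(i)\in B_i(t)],\\
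\lambda(t)&\eqdef\avg_i\Pr[M(i)\in B_i(t)\setminus B(t)],\\
\sigma(t)&\eqdef\avg_i\Pr[M(i)\notin B_i(t)\text{ and }B_i(t)\text{ contains a substitute for }i].
\end{align*}
As $|r_i|\le\eta$, each individual takes an object within $\eta$ of the best remaining one. Since $\avg_iw_i\to1$, the expected average welfare $V_{\mathrm{main}}$ of the main matching is at least $\int_0^1(a+\sigma/2)-\eta-o(1)$.

If $i$ is not middle, then deleting her changes nobody's bonus, so $B(t)\subseteq B_i(t)$ by \cref{coupling}. Thus $M(i)\in B(t)\setminus B_i(t)$ requires that $t>t_0$, that $i$ be middle, and that $H_i=1$. The last two events are independent. Since $\avg_i\Pr[M(i)\in B(t)]=1-t$, we get
\begin{equation}\label{eq:a}
a(t)\ge1-t+\lambda(t)-\delta\,\alpha(t_0)\,\one[t>t_0].
\end{equation}
Integrating,
\begin{equation}\label{eq:account}
V_{\mathrm{main}}\ge\frac12+\int_0^1\lambda+\frac12\int_0^1\sigma-\delta s^2-\eta-o(1).
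\end{equation}

\medskip\noindent\emph{Step 3: Two sources of gain.}
Let $t_2\eqdef t_1+s/4$ and $t_3\eqdef t_1+s/2$. Split the event $M(i)\in B_i(t_3)$ into $G_i^1$, where $B_i(t_2)$ contains no substitute for $i$, and $G_i^2$, where it contains one. Let $\gamma_j\eqdef\avg_i\Pr[G_i^j]$ for $j=1,2$. By \eqref{eq:a},
\begin{equation}\label{eq:gamma}
\gamma_1+\gamma_2=a(t_3)\ge s/2-\delta-\delta s-o(1)\ge s/3-o(1).
\end{equation}

Suppose that $G_i^1$ occurs, that $w_i\ge\frac12$, and that $t_2\le\tau_i<t\le t_3$. Then $i$ is late and takes $M(i)$, so $M(i)\in B_i(t)\setminus B(t)$. Only $o(n)$ individuals have $w_i<\frac12$. Hence $\lambda(t)\ge(t-t_2)(\gamma_1-o(1))$ on $[t_2,t_3]$, and
\begin{equation}\label{eq:lambda}
\int_0^1\lambda\ge s^2\gamma_1/32-o(1).
\end{equation}

To use $G_i^2$, consider the process without $i$. Call $k\ne i$ \emph{ready} if she is middle, if $r_k>\eta/4$, and if $A_i(t_0)$ contains neither an object valuable to $k$ nor an object of $Z_k$. Let $W_i$ be the number of ready individuals.

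Suppose that $G_i^2$ occurs and that $k$ is ready. Then $M(i)\notin Z_k$. Modify the random draws by adding $M(i)$ to $Z_k$. This changes no bonus, and no choice before $k$ arrives. Now $k$ takes $M(i)$, since with the bonus it is worth more than $\eta/4$ to her, while every other remaining object is worth less.

Just after this step, the new remaining set contains the old remaining set minus $M(i)$. In the old run nobody takes $M(i)$ before $t_3$, so removing it would alter no choice until then. By \cref{coupling}, the inclusion therefore persists until $t_3$. So in the new run, throughout $[t_1,t_2]$, a substitute for $i$ is available and $M(i)$ is not.

For each $k$, this modification is injective and multiplies probabilities by $\pi/(1-\pi)\ge\pi$. Its images for different $k$ are disjoint, because $k$ is the one who takes $M(i)$. Consequently, $\sigma(t)\ge\pi\avg_i\E[W_i\one_{G_i^2}]$ on $[t_1,t_2]$, and
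\begin{equation}\label{eq:sigma}
\int_0^1\sigma\ge\frac1{4n}\avg_i\E\bigl[W_i\one_{G_i^2}\bigr].
\end{equation}

\medskip\noindent\emph{Step 4: Many individuals are ready.}
In the process without $i$, count the middle individuals $k\ne i$ of three kinds:
\begin{itemize}
\item $X_i$ counts those for whom $\ell_k$ exists and is not valuable, and $Z_k\cap A_i(t_0)=\emptyset$;
\item $Y_i$ counts those to whom some object of $A_i(t_0)$ is valuable;
\item $Y_i'$ counts those for whom $h_k$ does not exist or $u_k(h_k)<\frac12$.
\end{itemize}
An individual counted only by $X_i$ is ready, and $G_i^2$ implies $H_i=1$. Thus
\begin{equation}\label{eq:W}
W_i\one_{G_i^2}\ge X_i\one_{G_i^2}-Y_iH_i-Y_i'H_i.
\end{equation}
Let $Y$ and $Y'$ be the analogues of $Y_i$ and $Y_i'$ when nobody is deleted.

\emph{The term $X_i$.} With probability $1-o(1)$, uniformly in $i$, the arrival times are such that $(\delta+o(1))n$ individuals are middle, at least $(\frac12-o(1))\delta n$ of them are in $D$, and $|A_i(t_0)|=(s+o(1))n$. Fix such times, and reveal $(\rho_k,Z_k)$ for the middle individuals in order of arrival. Given the past, for $k\in D$ the object $\ell_k$ is not valuable with probability at least $\frac13-2\delta-o(1)\ge0.3$. Independently, $Z_k$ misses $A_i(t_0)$ with probability $\exp(-1)+o(1)$. Since $0.15\exp(-1)>\frac1{20}$, comparison with a binomial variable gives $X_i\ge\delta n/20$ with probability $1-o(1)$. Hence
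\[
\avg_i\E\bigl[X_i\one_{G_i^2}\bigr]\ge\delta n\gamma_2/20-o(n).
\]

\emph{The term $Y_i$.} By \eqref{eq:tight}, $\E\,Y=\delta n\psi(t_0)\le\delta sn+o(n)$. The variable $Y$ is a function of the ordered list of early individuals and the set of middle individuals. Deleting a uniformly random individual changes the distribution of this pair by $o(1)$ in total variation. Indeed, the likelihood ratio is $L/(n(1-t_1))$, where $L$ is the number of individuals in neither the list nor the set, and this ratio tends to $1$ in $L^1$. Hence $\avg_i\E\,Y_i=\E\,Y+o(n)$. Also $Y_i\ge Y-1$, because $A(t_0)\subseteq A_i(t_0)$. So $\avg_i\E|Y_i-Y|=o(n)$, and by \eqref{eq:H},
\[
\avg_i\E[Y_iH_i]\le\E[Y\avg_iH_i]+o(n)\le\delta s^2n+o(n).
\]

\emph{The term $Y_i'$.} Let $U$ be the set of all reserved objects, and let $U_k$ be this set when $k$ is deleted. The reservations are a serial choice in which each middle individual chooses twice, so $U_k\subseteq U$ by \cref{coupling}. If $Y'$ counts $k$, then she is middle, and either $w_k<\frac12$, or $\ell_k=M(k)$, or $M(k)\in U_k$. The first two cases contribute $o(n)$ in expectation. As $U_k$ is independent of $\tau_k$,
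\[
\E\,Y'\le\delta\sum_k\Pr[M(k)\in U_k]+o(n)\le\delta\,\E|U|+o(n)\le2\delta^2n+o(n).
\]
The product $Y_i'H_i$ is independent of $\tau_i$, and $Y_i'=Y'$ when $i$ is not middle. By \eqref{eq:H},
\[
\avg_i\E[Y_i'H_i]\le\frac{\E[Y'\avg_iH_i]}{1-\delta}\le3\delta^2sn+o(n)\le\delta s^2n+o(n).
\]

\medskip\noindent\emph{Step 5: Conclusion.}
Substituting these three bounds into \eqref{eq:W} and \eqref{eq:sigma} gives $\int_0^1\sigma\ge\delta\gamma_2/80-\delta s^2/2-o(1)$. Recall that $\delta=s^2$ and $\eta=s^4$. By \eqref{eq:account}, \eqref{eq:gamma}, and \eqref{eq:lambda},
\[
V_{\mathrm{main}}\ge\frac12+\frac{s^2(\gamma_1+\gamma_2)}{160}-3s^4-o(1)\ge\frac12+\frac{s^3}{480}-3s^4-o(1).
\]
The side matching has nonnegative welfare and probability at most $\eta$. As $s^3/480\ge5s^4$, we conclude that
\[
J(u,\BSD)\le1-V_{\mathrm{main}}+\eta+o(1)\le\tfrac12-s^4+o(1).\qedhere
\]
\end{proof}

\end{document}
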